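\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\OS}{\mathcal O_{\mathcal S}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\hh}{\mathfrak h}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title{On the superconducting state below the third critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimizers of the Ginzburg-Landau functional on an arbitrary smooth, simply connected planar domain, for large $\kappa$ and for fields at a bounded distance below $H_{C_3}$. Superconductivity occupies the boundary arcs where the curvature exceeds an explicit level. These arcs interact only through exponentially small effects. Nevertheless, unless an explicit flux is close to a half-integer, the minimizer is unique and its winding number is the integer nearest to this flux. If one gap between the arcs is longer than the others in an Agmon metric, there is exactly one stable solution, whatever the flux. A further critical field, given by the minimum of the curvature, marks the onset of persistent currents.
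\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and results for general domains}~\\
Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected. We study the Ginzburg-Landau functional
\begin{equation}
\mathcal E[\psi,A]=\int_\Omega |(\nabla-i\kappa HA)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4+\kappa^2H^2|\curl A-1|^2\,dx
\end{equation}
in the gauge $\operatorname{div}A=0$, $A\cdot\nu|_{\partial\Omega}=0$. Configurations which differ by a constant phase are identified. A \emph{solution} is a critical point of $\mathcal E$. It is \emph{stable} if the second variation in $\psi$, with $A$ fixed, is non-negative. Every local minimizer is a stable solution.

Let $s$ be the counter-clockwise arclength on $\partial\Omega$, let $k(s)$ be the curvature, and let $\lambda_1(B)$ be the lowest Neumann eigenvalue in the constant field $B$. Following \cite{BS,LP,HP}, Fournais and Helffer \cite{FH3,FH4} proved that for large $\kappa$ superconductivity appears at a single field $H_{C_3}$, the solution of $\lambda_1(\kappa H)=\kappa^2$. The normal state is unstable for $H<H_{C_3}$, and
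\begin{equation}\label{hc3}
H_{C_3}=\frac{\kappa}{\Theta_0}+\frac{C_1}{\Theta_0^{3/2}}\,k_{\max}+O(\kappa^{-1/2}).
\end{equation}
All universal constants, and the function $u_0$ used below, are defined in Appendix~\ref{app}.

Our subject is the state which appears below $H_{C_3}$. Define $\ell=\ell(\kappa,H)$ by
\[
\frac\kappa H=\Theta_0-\frac{C_1\ell}{\sqrt{\kappa H}} .
\]
For bounded $\ell$ this means that $H=\kappa/\Theta_0+C_1\Theta_0^{-3/2}\ell+O(\kappa^{-1})$. Throughout the paper we consider sequences of parameters with
\begin{equation}\label{regime}
\kappa\to\infty,\qquad H<H_{C_3}(\kappa),\qquad \ell\to\ell_0\in(-\infty,k_{\max}].
\end{equation}
By taking subsequences, this covers all fields at a bounded distance below $H_{C_3}$. No lower bound on $H_{C_3}-H$ is imposed.

\begin{theorem}[Density]\label{thm:TF}
Assume \eqref{regime}. Let $(\psi,A)$ be a minimizer or, if $\ell_0\ge k_{\min}$, any stable solution. Then, uniformly in a fixed neighborhood of $\partial\Omega$,
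\[
\kappa|\psi(x)|^2=\frac{C_1}{\beta\sqrt{\Theta_0}}\,\big(k(s(x))-\ell_0\big)_+\;u_0\big(\sqrt{\kappa H}\dist(x,\partial\Omega)\big)^2+o(1).
\]
\end{theorem}

If $\ell_0<k_{\max}$, let $\cW$ be the closure of $\{k>\ell_0\}$. If $\ell_0=k_{\max}$, let $\cW=\{k=k_{\max}\}$ when this set is a single point, and $\cW=\emptyset$ otherwise. Let $d$ be the distance on $\partial\Omega$ for the Agmon metric
\[
\lambda_0(s)\,ds,\qquad \lambda_0=\sqrt{C_1(\ell_0-k)_+/\delta_0}\,.
\]
Finally, define the \emph{effective flux}
\begin{equation}\label{Phi}
\Phi=\frac{|\Omega|\,\kappa H+\xi_0|\partial\Omega|\sqrt{\kappa H}}{2\pi}+\gamma_0+\int_{\partial\Omega}\gamma_1(\ell-k)_++\gamma_2(k-\ell)_+\,ds .
\end{equation}
It increases with $H$ at the rate $(1+o(1))\kappa|\Omega|/2\pi$. Our main result needs no hypothesis on the curvature.

\begin{theorem}[Uniqueness and winding number]\label{thm:main}
Assume \eqref{regime} and $\dist(\Phi,\mathbb Z+\frac12)\ge\eta$ for a fixed $\eta>0$. For large $\kappa$, the functional $\mathcal E$ has exactly one minimizer $(\psi,A)$. The function $\psi$ has no zero on $\partial\Omega$, and its degree on $\partial\Omega$ is the integer nearest to $\Phi$. If $\cW=\{k\ge\ell_0\}$, then uniformly on $\partial\Omega$
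\begin{equation}\label{decay}
|\psi|=\|\psi\|_\infty\exp\big(-(\kappa H)^{1/4}(d(s,\cW)+o(1))\big).
\end{equation}
\end{theorem}

Theorem~\ref{thm:TF} is proved in Section~\ref{sec:loc} and Theorem~\ref{thm:main} in Section~\ref{sec:uniq}.

\begin{remark}
For $H_{C_3}-H\to0$, upper bounds showing concentration near the points of maximal curvature were obtained in \cite{HP} and \cite[Theorem~1.4]{FH3}. Bifurcation theory describes the solutions in a $\kappa$-dependent neighborhood of $H_{C_3}$ when $\lambda_1$ is simple; see \cite{BPT} and \cite[Chapter~13]{FH5}. The energy for $1\ll H_{C_3}-H\ll\kappa$ was computed in \cite{FH1}. For fixed $H/\kappa\in(1,\Theta_0^{-1})$, Correggi and Rougerie \cite{CR} proved that the superconducting layer is uniform, and found its degree up to an error $\kappa^{3/4}$ times a power of $\log\kappa$. A flux like \eqref{Phi} occurs in the linear tunneling formula of Bonnaillie-No\"el, H\'erau and Raymond \cite{BHR} for two symmetric non-degenerate wells.
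\end{remark}

\subsection{A critical field for persistent currents}~\\
The restriction on the flux disappears when the boundary has a single weakest link.

\begin{assumption}\label{WL}
There is a component $\Gamma$ of $\partial\Omega\setminus\cW$ on which $k<\ell_0$, and whose Agmon length is strictly larger than that of every other component.
\end{assumption}

If $k$ is a Morse function and $k_{\min}<\ell_0<k_{\max}$, this can fail only when $\ell_0$ is a critical value or when the two longest gaps have equal length.

\begin{theorem}\label{thm:stable}
Assume \eqref{regime} and Assumption~\ref{WL}. For large $\kappa$ there is exactly one stable solution. In particular, the minimizer is unique and there is no other local minimizer.
\end{theorem}

The last gap closes when $\ell_0=k_{\min}$, that is, at the field
\[
H_*=\frac{\kappa}{\Theta_0}+\frac{C_1}{\Theta_0^{3/2}}\,k_{\min}.
\]
Below $H_*$ the sample carries persistent currents. The next theorem shows this, and also that the condition on $\Phi$ in Theorem~\ref{thm:main} cannot be dropped.

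\begin{theorem}\label{thm:many}
Assume \eqref{regime}.
\begin{enumerate}
\item If $\ell_0<k_{\min}$, the number of local minimizers tends to infinity.
\item Suppose that $\ell_0<k_{\min}$, or that $\Omega$ is invariant under a non-trivial rotation. Let $H_-<H_+$ both satisfy \eqref{regime}, with $\Phi(H_\pm)=m+\frac12\pm\eta$ for an integer $m$ and a fixed $\eta\in(0,\frac12)$. For large $\kappa$ there is a field in $(H_-,H_+)$ at which the minimizer is not unique.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:stable} is proved in Section~\ref{sec:uniq} and Theorem~\ref{thm:many} in Section~\ref{sec:many}. We do not count the minimizers when Assumption~\ref{WL} fails and $\Phi$ is close to a half-integer.

\subsection{Non-degenerate domains}~\\
If $\ell_0$ is close to a unique non-degenerate extremum of $k$, then $\partial\Omega\setminus\cW$ is the single arc $\{k<\ell_0\}$. Theorem~\ref{thm:stable} therefore gives the following.

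\begin{cor}
Suppose that $k_{\max}$ is attained at only one point, and that $k''\ne0$ there. Then there is $c>0$ such that, for large $\kappa$ and all $H\in[H_{C_3}-c,H_{C_3})$, there is exactly one stable solution. Under the corresponding hypothesis on $k_{\min}$, the same holds for $H\in[H_*+\eta,H_*+c]$, with any fixed $\eta\in(0,c)$.
\end{cor}

We also obtain the bound which was derived heuristically in \cite[Section~6]{FH3}, and proved there up to a power of $\kappa$.

\begin{prop}\label{prop:sup}
Assume \eqref{regime}, and suppose that $k''\neq0$ wherever $k=k_{\max}$. Then minimizers satisfy $\kappa^2\|\psi\|_\infty^2\le C(\kappa^2-\lambda_1(\kappa H))$.
\end{prop}

The difficulty in Theorems~\ref{thm:main} and~\ref{thm:stable} is that the relative phase of two arcs affects the energy only at the order $e^{-c\sqrt\kappa}$. No expansion in powers of $\kappa$ can detect it. We therefore expand around an \emph{exact} solution, and measure each error against the local size of that solution. Factoring out a solution in this way goes back to Lassoued and Mironescu \cite{LM}. The link between zeros and half-integer flux is known for thin rings \cite{BR}.

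\section{Reduction to the boundary}

\subsection{Scaling and first estimates}~\\
Put $\eps=(\kappa H)^{-1/2}$, $\mu=\kappa/H=\Theta_0-C_1\eps\ell$ and $U=\eps^{-1}\Omega$. Let $u(x)=\sqrt\mu\,\psi(\eps x)$, $a(x)=\eps^{-1}A(\eps x)$, $h=\curl a$ and $D=\nabla-ia$. Then $\mu\mathcal E$ becomes
\[
E(u,a)=\int_U|Du|^2-\mu|u|^2+\tfrac12|u|^4+\kappa^2(h-1)^2,\qquad \kappa\asymp\eps^{-1}.
\]
Write $j(w)=\Im(\bar w\,Dw)$, $\|w\|_a^2=\|w\|_2^2+\|Dw\|_2^2$ and $t=\dist(\cdot,\partial U)$. In this section and the next, $(u,a)$ is any solution with $u\not\equiv0$. Thus
\begin{equation}\label{GL}
-D^2u=(\mu-|u|^2)u,\qquad -\kappa^2\nabla^\perp h=j(u),
\end{equation}
with $\nu\cdot Du=0$ and $h=1$ on $\partial U$. The first lemma is standard (see \cite{FH5}).

\begin{lemma}\label{lem:basic}
All covariant derivatives of $u$ are uniformly bounded, and $\|u\|_\infty\to0$. Moreover $|\nabla^nh|\le C_n\eps^2$ for $n\ge1$, and
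\begin{equation}\label{agmon}
\int_Ue^{ct}|u|^2\le C\int_{\{t<1\}}|u|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The maximum principle gives $|u|\le1$, and $\|Du\|_2\le\|u\|_2\le C/\eps$. Hence $\|\nabla h\|_2\le C\eps$ and $\|h-1\|_2\le C$. Elliptic regularity on balls of unit size, in local Coulomb gauges, bounds all derivatives of $u$. The bounds on $h$ then follow from \eqref{GL}. In particular $|h-1|\le C\eps^2t$, so
\begin{equation}\label{landau}
\|Dw\|_2^2\ge\int h|w|^2\ge(1-C\eps)\|w\|_2^2\qquad\text{if }w|_{\partial U}=0 .
\end{equation}
Since $\Theta_0<1$, testing \eqref{GL} against $\min(t,1)^2e^{ct}u$ gives \eqref{agmon}.

Let $\chi_R$ be a standard cut-off to a ball of fixed radius $R$. Comparison with the half-plane gives $\|D(\chi_R^2u)\|_2^2\ge(\Theta_0-o(1))\|\chi_R^2u\|_2^2$. By \eqref{GL},
\[
\|\chi_Ru\|_4^4\le o(1)+4\int|\nabla\chi_R|^2|\chi_Ru|^2\le o(1)+CR^{-1}\|\chi_Ru\|_4^2 .
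\]
As $R$ and the center are arbitrary, $\|u\|_\infty\to0$.
\end{proof}

\subsection{Boundary coordinates}~\\
Fix a small $t_0>0$. In $\{t<3t_0/\eps\}$ we use the coordinates $\sigma=s/\eps$ and $t$, with Jacobian $J=1-\eps tk$. Let $e$ be the unit vector in the direction of increasing $\sigma$, and put
\[
v=t+\xi_0,\qquad p=\xi_0+\int_0^tJh\,dt'=v-\tfrac12\eps kt^2+O(\eps^2t^2).
\]
The field $a+J^{-1}pe$ is the gradient of a multivalued function $\varphi$. Over one turn, $\varphi$ increases by
\begin{equation}\label{Phi0}
2\pi\Phi_0=\int_Uh+\xi_0|\partial\Omega|/\eps .
\end{equation}
Wave functions written in the coordinates $(\sigma,t)$ are always multiplied by $e^{-i\varphi}$. They are then \emph{quasi-periodic}: they gain the factor $e^{-2\pi i\Phi_0}$ over one turn. The components of $D$ become $J^{-1}(\partial_\sigma+ip)$ and $\partial_t$. With $\hh_0,\hh_1$ as in Appendix~\ref{app},
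\begin{equation}\label{P}
\begin{aligned}
P:=-D^2-\mu&=P_0+\eps(k\hh_1+C_1\ell)+\eps(b_1\partial_\sigma+b_2\partial_\sigma^2)+\eps^2(b_3\partial_t+b_4),\\
P_0&=\hh_0-\Theta_0-2iv\partial_\sigma-\partial_\sigma^2 .
\end{aligned}
\end{equation}
The $b_i$ and all their derivatives are uniformly bounded by powers of $1+t$.

Fix a small $\gamma>0$. A positive periodic function $X(\sigma)$ is \emph{tempered} if $|X'|\le\gamma X$. We write $w=\OS(X)$ if $|t^n\partial_\sigma^i\partial_t^lw|\le C_{n,i,l}X(\sigma)$ for all $n,i,l$.

\begin{lemma}\label{lem:local}
Let $X$ be tempered. Let $w$ be smooth, quasi-periodic and supported in $\{t\le2t_0/\eps\}$, with $\partial_tw=0$ at $t=0$.
\begin{enumerate}
\item Let $P'$ be $P_0$ or $P+|u|^2$. If $P'w=\OS(X)$ and $\|w(\sigma,\cdot)\|_{L^2(0,1)}\le CX(\sigma)$, then $w=\OS(X)$.
\item If $P_0w=\OS(X)$, then $\partial_\sigma^2w=\OS(X)$.
\end{enumerate}
\end{lemma}

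\begin{proof}
(1) On the half-plane $\sigma\in\mathbb R$, test the equation against $\omega^2w$, where
\[
\omega=\min(t,1)(1+\gamma t/n)^ne^{-2\gamma|\sigma-\sigma_0|}.
\]
For $t>1$ we have $|\nabla\omega|\le C\gamma\omega$. So the lower bound \eqref{landau} gives $\|\omega w\|_2\le C_nX(\sigma_0)$ if $\gamma$ is small. Local elliptic estimates, which lose only powers of $1+t$, give the claim.

(2) At the frequency $\xi$ in $\sigma$, the operator $P_0$ acts as $\hh(\xi_0+\xi)-\Theta_0$. Its inverse has a double pole at $\xi=0$. Also $\Re\,\hh(\xi_0+\xi)=\hh(\xi_0+\Re\xi)-(\Im\xi)^2$. Hence
\[
\xi^2(1+\xi^2)^{-2}\big(\hh(\xi_0+\xi)-\Theta_0\big)^{-1}
\]
is holomorphic, with norm $O((1+|\xi|)^{-2})$, in a strip around $\mathbb R$. Its inverse Fourier transform $K$ satisfies $\|K(\sigma)\|\le Ce^{-2\gamma|\sigma|}$ for small $\gamma$. Checking each Fourier mode, we find $-\partial_\sigma^2w=K*(1-\partial_\sigma^2)^2P_0w$. Thus $\|\partial_\sigma^2w(\sigma,\cdot)\|_2\le CX(\sigma)$, and (1) applies.
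\end{proof}

We adopt two conventions. Let $\chi$ be a smooth function of $\eps t$, equal to $1$ for $\eps t\le t_0$ and to $0$ for $\eps t\ge2t_0$. As a function on the half-plane, $u$ stands for $\chi u$. By \eqref{agmon}, this changes its equation by $\OS(e^{-c/\eps}\|u\|_2)$. Secondly, the profiles $u_0,u_1$ of Appendix~\ref{app} are cut off to $t\le t_0/\eps$, keeping $\|u_0\|=1$ and $u_1\perp u_0$. This changes them by $O(\eps^\infty)$ in every Schwartz seminorm.

A prime denotes $\partial_\sigma$. Integrals and norms of functions of $\sigma$ alone are taken over one turn.

\subsection{The amplitude equation}~\\
Define
\[
y(\sigma)=\int u\,u_0\,dt,\qquad W=C_1\eps(\ell-k)+\beta|y|^2 .
\]
The field $j(u)$ is divergence free and tangent to $\partial U$. So the current $\int_0^{t_0/\eps}j(u)\cdot e\,dt$ is independent of $\sigma$ up to $O(e^{-c/\eps}\|u\|_2^2)$. Let $I$ be its value at $\sigma=0$.

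\begin{prop}\label{prop:amp}
There is a periodic function $Y\asymp|y|+\eps^{-1/2}|y'|$ such that
\begin{equation}\label{Y}
|Y'|\le C\sqrt\eps\,Y,\qquad e^{-C/\sqrt\eps}\|u\|_2\le Y\le C\max|y|\le C'\sqrt\eps ,
\end{equation}
and
\begin{gather}
u=yu_0+iy'u_1+\OS(\eps Y),\qquad \partial_\sigma u=y'u_0+\OS(\eps Y),\label{exp}\\
\delta_0y''=Wy+O(\eps^{3/2}Y),\label{ode}\\
I=\delta_0\Im(\bar yy')+c_1\big(|y'|^2-2\Re(\bar yy'')\big)+c_2\eps k|y|^2+c_3|y|^4+O(\eps^{3/2}Y^2).\label{cur}
\end{gather}
Furthermore,
\begin{equation}\label{glob}
\|u\|_a\le C,\qquad \|h-1\|_2\le C\eps^2\|u\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $\delta=\eps+\|u\|_\infty^2$, which tends to zero. Define the tempered function
\[
Y(\sigma)=\sup_{\rho\in\mathbb R}e^{-\gamma|\rho|}Z(\sigma+\rho)+e^{-\eps^{-2/3}}\|u\|_2,
\]
where $Z(\sigma)=\|u(\sigma,\cdot)\|_{L^2(0,1)}+\delta^{-1/2}\|\partial_\sigma u(\sigma,\cdot)\|_{L^2(0,1)}$.

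Lemma~\ref{lem:local}(1) gives $u=\OS(Y)$ and $u=\OS(\sqrt\delta)$. By \eqref{P}, $f:=P_0u=\OS(\delta Y)$. The two parts of the lemma now give $\partial_\sigma u=\OS(\sqrt\delta\,Y)$ and $\partial^2_\sigma u=\OS(\delta Y)$. In particular $|Z'|\le C\sqrt\delta\,Y$, and so $|Y'|\le C\sqrt\delta\,Y$. Using \eqref{P} again,
\[
f=-\eps(k\hh_1+C_1\ell)u-|u|^2u+\OS(\delta^{3/2}Y),\qquad\partial_\sigma f=\OS(\delta^{3/2}Y).
\]
By Lemma~\ref{lem:local}(2), $\partial_\sigma^3u=\OS(\delta^{3/2}Y)$.

Apply the reduced resolvent $R_0$ to the identity
\begin{equation}\label{fiber}
(\hh_0-\Theta_0)u=2iv\partial_\sigma u+\partial_\sigma^2u+f,
\end{equation}
differentiated twice, once, and not at all. Modulo $\OS(\delta^{3/2}Y)$ we obtain in turn
\begin{equation}\label{exp2}
\begin{gathered}
\partial_\sigma^2u\equiv y''u_0,\qquad \partial_\sigma u\equiv y'u_0+iy''u_1,\\
u\equiv yu_0+iy'u_1-R_0\big(2y''vu_1+\eps ky\,\hh_1u_0+|y|^2y\,u_0^3\big).
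\end{gathered}
\end{equation}
The scalar product of \eqref{fiber} with $u_0$, together with \eqref{moments}, gives \eqref{ode} with the error $O(\delta^{3/2}Y)$.

Next we show that $\delta\le C\eps$. By \eqref{agmon}, $\max Z\ge c\sqrt\eps\|u\|_2$. So \eqref{exp2} gives $\max Y\le C(\max|y|+\delta^{-1/2}\max|y'|)$. Since $\max|y'|^2\le C\max|y|\max|y''|$ and $|y''|\le C\delta Y$, it follows that $\max Y\le C\max|y|$. At a maximum of $|y|$ we have $\Re(\bar yy'')\le0$. Hence
\begin{equation}\label{max}
\beta\max|y|^2\le C_1\eps(k_{\max}-\ell)+C\delta^{3/2}.
\end{equation}
Thus $\delta\le C\eps+C\delta^{3/2}$, and $\delta\asymp\eps$.

The boundary has length $O(1/\eps)$, so the bound on $Y'$ yields the lower bound in \eqref{Y}. The last term in the definition of $Y$ is therefore $o(Y)$. The bound on $Z'$ then gives $Y=(1+o(1))Z$, and \eqref{exp2} gives $Y\asymp|y|+\eps^{-1/2}|y'|$.

Formula \eqref{cur} follows by inserting \eqref{exp2} in $\int J^{-1}(\Im(\bar u\,\partial_\sigma u)+p|u|^2)\,dt$. Finally, $\|u\|_a^2\le2\|u\|_2^2\le C\int Y^2\le C$. By Sobolev's inequality and \eqref{GL}, $\|h-1\|_2\le C\|\nabla h\|_1\le C\eps^2\|u\|_2^2$.
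\end{proof}

\section{Energy estimates}

\subsection{The quadratic form of a solution}~\\
Let
\[
q(w)=\int_U|Dw|^2+(|u|^2-\mu)|w|^2 .
\]
By \eqref{GL}, $u$ lies in the kernel of $q$, and for every configuration $(w,a+b)$
\begin{multline}\label{split}
E(w,a+b)-E(u,a)=q(w)+\tfrac12\big\||w|^2-|u|^2\big\|_2^2+\kappa^2\|\curl b\|_2^2\\
+\|bw\|_2^2-2\int_Ub\cdot\big(j(w)-j(u)\big).
\end{multline}
If $(u,a)$ is stable, the variation in the direction $iw$ gives
\begin{equation}\label{stab}
q(w)+2\|\Im(\bar uw)\|_2^2\ge0\qquad\text{for all }w\in H^1(U).
\end{equation}

Call $r\in H^1(U)$ \emph{transverse} if $\int ru_0\,dt=0$ for all $\sigma$. For transverse $r$ and quasi-periodic $z(\sigma)$, put
\[
\cQ(z,r)=\|z\|_2^2+4\Im\iint z\,vu_0\,\bar r\,d\sigma dt+q(r).
\]

\begin{lemma}\label{lem:Q}
We have $\cQ(z,r)\asymp\|z\|_2^2+\|r\|_a^2$. For $z_1\in H^1$, the associated sesquilinear form satisfies
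\begin{equation}\label{slow}
\cQ(z_1,iz_1u_1;\,z,r)=\delta_0\int z_1\bar z+O\big((\|z_1'\|_2+\eps\|z_1\|_2)(\|z\|_2+\|r\|_a)\big).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound is clear. For the lower bound, split $r$ by a quadratic partition of unity at $t\asymp\eps^{-1/4}$. On the interior part, $q$ is coercive by \eqref{landau}. On the boundary part, we may replace $q$ by the form of $P_0$ and restore transversality, with an error $o(1)(\|z\|_2^2+\|r\|_a^2)$.

It remains to treat a single frequency $\xi$. For $\xi=0$ the form is
\[
\delta_0|z|^2+\big\langle r-izu_1,(\hh_0-\Theta_0)(r-izu_1)\big\rangle .
\]
This is coercive, and the same holds for small $|\xi|$ by continuity. For $|\xi|\ge c$, put $w=zu_0/(i\xi)+r$. The form is then $\langle w,(\hh(\xi_0+\xi)-\Theta_0)w\rangle$, which controls $\|w\|^2+\|\partial_tw\|^2+\|(v+\xi)w\|^2$. This controls $|z|=|\xi\langle u_0,w\rangle|\le\|(v+\xi)w\|+C\|w\|$, and then also $r$.

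For \eqref{slow}, use $(\hh_0-\Theta_0)u_1=2vu_0$ and integrate by parts in $\sigma$. Up to the stated error, $q(iz_1u_1,r)=2i\iint z_1vu_0\bar r$. This cancels one of the two mixed terms. The other one equals $(\delta_0-1)\int z_1\bar z$.
\end{proof}

A periodic function $G(\sigma)$ is extended to $U$ as $G(0)+\chi\,(G-G(0))$. We consider functions of the form
\begin{equation}\label{dec}
w=Gu+\zeta u_0+r,
\end{equation}
where $G\in H^1$ is periodic, $\zeta(\sigma)\in H^1$ is quasi-periodic and $r$ is transverse. We set
\[
z=yG'+\zeta',\qquad \cN^2=\|YG'\|_2^2+\|\zeta'\|_2^2+\eps\|\zeta\|_2^2+\|r\|_a^2 .
\]
In the next formula, $G$ enters the remainder only through $YG'$. This is what makes exponentially small effects accessible.

\begin{prop}\label{prop:form}
For $w$ as in \eqref{dec},
\begin{equation}\label{form}
q(w)=\cQ(z,r)+\int\Big(W|\zeta|^2-2\delta_0\Re(G'y'\bar\zeta)+2I\,\Im(\bar GG')\Big)d\sigma+O(\sqrt\eps\,\cN^2).
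\end{equation}
\end{prop}

\begin{proof}
Since $u$ is in the kernel of $q$, we have the exact identities
\begin{align*}
q(Gu)&=\int_U|u|^2|\nabla G|^2+2j(u)\cdot\Im(\bar G\nabla G),\\
q(Gu,w_1)&=\int_U\nabla G\cdot(u\overline{Dw_1}-\bar w_1Du).
\end{align*}
Neither changes when a constant is subtracted from $G$. By \eqref{Y},
\begin{equation}\label{osc}
\|u\|_2\big(\|G'\|_2+\sup|G-G(0)|\big)\le e^{C/\sqrt\eps}\,\cN .
\end{equation}
So \eqref{agmon} shows that the region $t>t_0/\eps$ contributes $O(e^{-c/\eps}\cN^2)$.

In the remaining region we use \eqref{exp}, \eqref{moments} and $\int u_0\,\partial_\sigma r\,dt=0$. Modulo $O(\sqrt\eps\,\cN^2)$, this gives
\begin{align*}
q(Gu)&\equiv\int|yG'|^2+2I\,\Im(\bar GG'),& q(Gu,r)&\equiv-2i\iint yG'\,vu_0\bar r,\\
q(\zeta u_0)&\equiv\int|\zeta'|^2+W|\zeta|^2,& q(\zeta u_0,r)&\equiv-2i\iint\zeta'\,vu_0\bar r,
\end{align*}
and
\[
q(Gu,\zeta u_0)\equiv\int G'\Big(y\bar\zeta'-y'\bar\zeta-2i\bar\zeta\int vu_0u\,dt\Big)\equiv\int G'\big(y\bar\zeta'-\delta_0y'\bar\zeta\big).
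\]
Here each replacement of $J,p,\mu$ by $1,v,\Theta_0$, and each omission of the potential $|u|^2$, costs a factor $\eps$. This is acceptable in terms containing at most one undifferentiated $\zeta$, because $\eps\|\zeta\|_2\le\sqrt\eps\,\cN$. In the coefficient of $|\zeta|^2$ we keep the first order, and find $W+O(\eps^{3/2})$. Adding the terms gives \eqref{form}.
\end{proof}

\subsection{A criterion for uniqueness}~\\
In our gauge, Sobolev's inequality and scaling give
\begin{equation}\label{sob}
\|b\|_{L^n(U)}\le C_n\eps^{-2/n}\|\curl b\|_2,\qquad 2\le n<\infty .
\end{equation}

\begin{prop}\label{prop:crit}
Suppose that every $w\in H^1(U)$ has a decomposition \eqref{dec} with $q(w)\ge c\,\cN^2$, where $c>0$ is independent of $\kappa$. Then, for large $\kappa$, $(u,a)$ is the unique minimizer.
\end{prop}

\begin{proof}
Let $(w,a+b)$ be a minimizer, and put $\Delta=\||w|^2-|u|^2\|_2$. Lemma~\ref{lem:basic} and \eqref{glob} apply to both solutions. Hence $\|b\|_8\le C\eps^{7/4}$, and $w$ and $Dw$ are bounded in $L^2\cap L^{8/3}$. Since $\|(D-ib)w\|_2^2\le\mu\|w\|_2^2$ and $|u|^2\le C\eps$, we get $q(w)\le C\eps$. So $w_1=w-Gu$ satisfies
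\[
\|w_1\|_a+\|u\nabla G\|_2\le C\eps^{-1/2}\cN\le C .
\]
By the diamagnetic and Sobolev inequalities, $Gu$ is also bounded in $L^{8/3}$. Now
\begin{align*}
j(w)-|G|^2j(u)&=\Im\big(\overline{Gu}\,(u\nabla G+Dw_1)+\bar w_1Dw\big),\\
|w|^2-|Gu|^2&=\Re\big(\bar w_1(w+Gu)\big).
\end{align*}
Both expressions are $O(\eps^{-1/2}\cN)$ in $L^{8/7}$. As $\{t<1\}$ has area $O(1/\eps)$, it follows that
\begin{equation}\label{Gone}
\big\|(|G|^2-1)|u|^2\big\|_{L^{8/7}(t<1)}\le C\eps^{-1/2}(\cN+\Delta).
\end{equation}

The functions $u_0$ and $u_1$ are linearly independent on $(0,1)$. So \eqref{exp} gives $\int_0^1|u|^2dt\asymp|y|^2+\eps Y^2$, and
\[
|j(u)|\le C(1+t)^{-2}\int_0^1|u|^2dt\qquad\text{for }t\le t_0/\eps .
\]
In this region, $(|G|^2-1)j(u)$ is therefore bounded in $L^{8/7}$ by the right side of \eqref{Gone}. The same is true in the rest of $U$. There $|j(u)|\le e^{-c/\eps}\|u\|_2^2$, while \eqref{osc} and \eqref{Gone} give $\|u\|_2^2\sup||G|^2-1|\le e^{C/\sqrt\eps}(\cN+\Delta)$.

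Using \eqref{sob} with $n=8$, we conclude that
\[
\Big|\int_Ub\cdot(j(w)-j(u))\Big|\le C\eps^{1/4}\,\kappa\|\curl b\|_2\,(\cN+\Delta).
\]
So \eqref{split} yields $0\ge c(\cN^2+\Delta^2+\kappa^2\|\curl b\|_2^2)$. Thus $b=0$ and $w=Gu$, where $G$ is a constant of modulus one.
\end{proof}

\section{Localization}\label{sec:loc}

From now on $(u,a)$ is as in Theorem~\ref{thm:TF}. It is stable, and $u\not\equiv0$ because $H<H_{C_3}$. We pass to subsequences freely.

\begin{proof}[Proof of Theorem~\ref{thm:TF}]
By \eqref{exp}, it suffices to prove that, uniformly,
\begin{equation}\label{TF}
\beta|y|^2/\eps\to C_1(k-\ell_0)_+,\qquad\text{and hence}\qquad W/\eps\to\delta_0\lambda_0^2 .
\end{equation}
Let $\eps\sigma_0\to s_0$ and $\Lambda=C_1(k(s_0)-\ell_0)$. By Proposition~\ref{prop:amp}, $\eps^{-1/2}y(\sigma_0+x/\sqrt\eps)$ converges in $C^2_{\rm loc}(\mathbb R)$ to a bounded function $\phi$ with
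\[
\delta_0\phi''=(\beta|\phi|^2-\Lambda)\phi,\qquad \delta_0\Im(\bar\phi\phi')=\lim\eps^{-3/2}I .
\]
The function $|\phi|^2$ is bounded, and strictly convex where $\beta|\phi|^2>\Lambda_+$. Hence $\beta|\phi|^2\le\Lambda_+$. This settles the case $\Lambda\le0$, so let $\Lambda>0$.

We claim that $\Im(\bar\phi\phi')=0$. If $\ell_0\ge k_{\min}$, the first case, applied at a point of minimal curvature, shows that $\eps^{-3/2}I\to0$. Otherwise $(u,a)$ is a minimizer. For $g\in C_c^\infty(\mathbb R)$, let
\[
\zeta=\sqrt\eps\,g(\sqrt\eps(\sigma-\sigma_0)),\qquad w_g=\zeta u_0+i\zeta'u_1 .
\]
Insert $(u+w_g,a)$ in \eqref{split}, use \eqref{form} and \eqref{slow}, and divide by $\eps^{3/2}$. In the limit,
\[
\int\delta_0|g'|^2+(\beta|\phi|^2-\Lambda)|g|^2+\tfrac\beta2\big(|\phi+g|^2-|\phi|^2\big)^2\ge0 .
\]
This says that $\phi$ minimizes $\int\delta_0|\phi'|^2+\frac1{2\beta}(\beta|\phi|^2-\Lambda)^2$ under compactly supported perturbations. Comparison with a constant on long intervals gives $\phi'\in L^2(\mathbb R)$, and the claim follows.

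Thus $\phi$ is real, after multiplying $u$ by a constant phase. For real $g$, \eqref{stab} applied to $w_g$ gives
\[
\int\delta_0g'^2+(\beta\phi^2-\Lambda)g^2\ge0.
\]
On the line, a non-positive potential creates negative spectrum unless it vanishes. So $\beta\phi^2=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:decay}
Along a subsequence, $-\sqrt\eps\log(Y/\max Y)$ converges uniformly to a function $F(s)$ with
\[
d(s,\{k\ge\ell_0\})\le F(s)\le d(s,\cW).
\]
\end{lemma}

\begin{proof}
By \eqref{Y}, these functions are uniformly Lipschitz in $s$. So a limit exists, and $\min F=0$.

On a compact subarc of $\{k<\ell_0\}$, put $y_\pm=y'\pm\sqrt\eps\lambda_0y$. By \eqref{ode} and \eqref{TF},
\[
y_\pm'=\pm\sqrt\eps\,\lambda_0y_\pm+o(\sqrt\eps)(|y_+|+|y_-|).
\]
If $|y_+|\ge|y_-|$ at a point, this inequality persists to the right, and $|y_+|$ grows at the rate $\sqrt\eps(\lambda_0+o(1))$. Otherwise $|y_-|$ grows at this rate to the left. Since $|y_+|+|y_-|\asymp\sqrt\eps\,Y$, the lower bound follows.

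For any smooth $\lambda(s)>\lambda_0(s)$, the function $Z=|y'|^2+\eps\lambda^2|y|^2$ satisfies $|Z'|\le2\sqrt\eps(\lambda+o(1))Z$. Hence $|dF/ds|\le\lambda_0$. It remains to see that $F=0$ on $\cW$. For $\ell_0<k_{\max}$ this follows from \eqref{TF}. If $\ell_0=k_{\max}$ and $\cW$ is a point, the lower bound shows that $F$ can vanish nowhere else.
\end{proof}

\section{Nodes and flux quantization}

\begin{lemma}\label{lem:phase}
Let $\Sigma$ be one turn, or one turn with an interval of length $O(\eps^{-1/2})$ removed. Suppose that $|y|\ge cY$ on $\Sigma$, and put $\tau=\delta_0^{-1}I\int_\Sigma|y|^{-2}$. Then $\theta=\arg y$ satisfies
\[
\int_\Sigma\theta'=\tau+2\pi(\Phi-\Phi_0)+o(1+|\tau|).
\]
\end{lemma}

\begin{proof}
By \eqref{ode},
\[
|y'/y|^2=W/\delta_0-(\Re(y'/y))'+2\theta'^2+O(\eps^{3/2}).
\]
We have $|y'/y|\le C\sqrt\eps$. By \eqref{cur}, also $|\theta'|\le C(|I||y|^{-2}+\eps)$. So the second and third terms on the right have integrals $O(\sqrt\eps(1+|\tau|))$. Dividing \eqref{cur} by $\delta_0|y|^2$ and integrating, we get
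\[
\int_\Sigma\theta'=\tau+\frac1{\delta_0}\int_\Sigma\Big(\frac{c_1}{\delta_0}W-c_2\eps k-c_3|y|^2\Big)d\sigma+O\big(\sqrt\eps(1+|\tau|)\big).
\]
Now use \eqref{TF} and $\int k\,ds=2\pi$, and compare \eqref{Phi} with \eqref{Phi0}. In the latter, $\int_U(h-1)=O(\eps)$ by \eqref{glob}.
\end{proof}

A \emph{node} is a sequence of points $\sigma_*$ with $|y(\sigma_*)|=o(Y(\sigma_*))$. After extraction, either there is a node or $|y|\ge cY$ everywhere.

\begin{lemma}\label{lem:node}
If $\sigma_*$ is a node, then $Y(\sigma_*)\le C\min Y$ and $\dist(\Phi,\mathbb Z+\frac12)\to0$.
\end{lemma}

\begin{proof}
Let $x=\sqrt\eps(\sigma-\sigma_*)$ and $M=\eps^{-1/2}y'(\sigma_*)$, so that $|M|\asymp Y(\sigma_*)$. As functions of $x$, $W/\eps\to V$ locally uniformly and $y/M\to\phi$ in $C^2_{\rm loc}$, where
\[
\delta_0\phi''=V\phi,\qquad\phi(0)=0,\qquad\phi'(0)=1 .
\]
In particular $\phi$ is real. Fix $x_0>0$ so small that $\phi$ has no other zero in $[-x_0,x_0]$.

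We first show that $G$ can pass from $0$ to $1$ near the node at a negative cost. Consider
\[
T(g)=\int_{-x_0}^{x_0}(\delta_0g'^2+Vg^2)\,dx-\delta_0\phi(x_0)\phi'(x_0)
\]
on real functions which equal $0$ near $-x_0$ and $\phi$ near $x_0$. We have $T(\phi_+)=0$. Since $\phi_+$ has a corner, it is not a minimizer, so there is a smooth $g$ with $T(g)<0$.

Let $\hat G$ be smooth and real, equal to $0$ near $-x_0$ and to $1$ near $x_0$. Put $\hat\zeta=g-\hat G\phi$. Integration by parts gives
\[
T(g)=\int\delta_0(\phi\hat G'+\hat\zeta')^2-2\delta_0\hat G'\phi'\hat\zeta+V\hat\zeta^2 .
\]
On $\{|x|\le x_0\}$ take $G=\hat G(x)$, $\zeta=M\hat\zeta(x)$ and $r=izu_1$. By \eqref{slow}, this interval contributes
\[
\sqrt\eps\,|M|^2\big(T(g)+o(1)\big)
\]
to \eqref{form}. Since $y/M$ is asymptotically real, its contribution to $\|\Im(\bar uw)\|_2^2$ is $o(\eps^{-1/2}|M|^4)=o(\sqrt\eps|M|^2)$. Replacing $(G,\zeta,r)$ by $(1-G,-\zeta,-r)$ gives a passage from $1$ to $0$ at the same cost.

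Let $\Sigma$ be the complement of $\{|x|<x_0\}$. If $\Sigma$ contained a second node, we could decrease $x_0$ and let $G$ rise at one node and fall at the other. This would violate \eqref{stab}. Hence $|y|\ge cY$ on $\Sigma$.

Now let $G$ return from $1$ to $0$ along $\Sigma$, with $G'$ proportional to $Y^{-2}$ and $\zeta=r=0$ there. This costs at most $C(\int_\Sigma Y^{-2})^{-1}$. So \eqref{stab} and \eqref{Y} force
\begin{equation}\label{resist}
\sqrt\eps\,Y(\sigma_*)^2\int Y^{-2}\,d\sigma\le C .
\end{equation}
By \eqref{Y}, the integral is at least $c\eps^{-1/2}(\min Y)^{-2}$. This proves the first assertion.

Evaluating \eqref{cur} at $\sigma_*$ gives $I=o(\sqrt\eps\,Y(\sigma_*)^2)$. By \eqref{resist}, $\tau\to0$ in Lemma~\ref{lem:phase}. So the phase of $y$ changes by $2\pi(\Phi-\Phi_0)+o(1)$ along $\Sigma$. Across $\{|x|\le x_0\}$ it changes by $\pi+o(1)$ modulo $2\pi$, because $\phi$ changes sign. By quasi-periodicity the total is $-2\pi\Phi_0$ modulo $2\pi$. This proves the second assertion.
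\end{proof}

\begin{lemma}\label{lem:twist}
Let $(u,a)$ be a minimizer with $|y|\ge cY$ everywhere. Put $R=\int|y|^{-2}$ and $\tau=IR/\delta_0$. Then $u$ has no zero on $\partial U$, and its degree $m$ satisfies
\[
2\pi(m-\Phi)=\tau+o(1),\qquad|\tau|\le\pi+o(1).
\]
\end{lemma}

\begin{proof}
Define the angle
\begin{equation}\label{angle}
\vartheta(\sigma)=\frac{2\pi}{R}\int_0^\sigma|y|^{-2}.
\end{equation}
By \eqref{Y}, $\vartheta'\le C\sqrt\eps$. Take $G=e^{\pm i\vartheta}$, $\zeta=0$ and $r=izu_1$ in \eqref{dec}. Then
\[
\|z\|_2^2=4\pi^2/R,\qquad |z'|\le C\sqrt\eps|z|,\qquad \big\||w|^2-|u|^2\big\|_2^2\le C\eps/R.
\]
By \eqref{split}, \eqref{form} and \eqref{slow},
\[
0\le E(w,a)-E(u,a)=(\delta_0+o(1))\,4\pi^2/R\pm4\pi I .
\]
This is the bound on $\tau$. By \eqref{exp}, $u(\sigma,0)=yu_0(0)(1+O(\sqrt\eps))$. So $u\ne0$ on $\partial U$ and $2\pi m=2\pi\Phi_0+\int\theta'$. Lemma~\ref{lem:phase} concludes the proof.
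\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:stable}}\label{sec:uniq}

In both cases we verify the hypothesis of Proposition~\ref{prop:crit}. For $w\in H^1(U)$, write $w_0(\sigma)=\int wu_0\,dt$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,a)$ be a minimizer. By Lemma~\ref{lem:node}, $|y|\ge cY$ everywhere. Lemma~\ref{lem:twist} shows that $u\ne0$ on $\partial U$, that its degree is the integer nearest to $\Phi$, and that $|\tau|\le\pi(1-\eta)$ for large $\kappa$. Formula \eqref{decay} follows from Lemma~\ref{lem:decay}.

Given $w$, take $G=w_0/y$ and $\zeta=0$. Then $r=w-Gu$ is transverse, and $\cN^2\asymp\cQ(z,r)$ by Lemma~\ref{lem:Q}. With $\vartheta$ from \eqref{angle}, the functions $e_n=e^{in\vartheta}/(\sqrt R\,\bar y)$ are orthonormal and satisfy $|e_n'|\le C_n\sqrt\eps|e_n|$. If $G=\sum G_ne^{in\vartheta}$, then $z=\sum z_ne_n$ with $z_n=2\pi inG_n/\sqrt R$. So \eqref{form} reads
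\[
q(w)=(1+o(1))\,\cQ(z,r)+\frac{\delta_0\tau}{\pi}\sum_{n\ne0}\frac{|z_n|^2}{n}.
\]
Fix $N$ and let $\tilde z=\sum_{|n|\le N}z_ne_n$. Expanding $\cQ(z-\tilde z,r-i\tilde zu_1)\ge0$ by means of \eqref{slow}, we find $\delta_0\|\tilde z\|_2^2\le(1+o(1))\cQ(z,r)$. Therefore
\[
q(w)\ge\Big(1-\frac{|\tau|}\pi-\frac CN-o(1)\Big)\cQ(z,r).
\]
For large $N$ this is at least $c\,\cN^2$, and Proposition~\ref{prop:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $(u,a)$ be any stable solution. Assumption~\ref{WL} implies $\ell_0>k_{\min}$, so the last two sections apply. By Lemma~\ref{lem:decay}, $F$ attains its maximum only at the midpoint $s_1$ of $\Gamma$ in the Agmon metric.

Choose an open arc $\Gamma_1\ni s_1$ with closure in $\Gamma$, let $\Sigma$ be its complement, and put $\sigma_1=s_1/\eps$. Then
\[
Y(\sigma_1)\le e^{-c/\sqrt\eps}\min_\Sigma Y .
\]
By Lemma~\ref{lem:node}, $|y|\ge cY$ on $\Sigma$. By \eqref{TF}, $W\ge c\eps$ on $\Gamma_1$.

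Given $w$, take $G=w_0/y$ on $\Sigma$. Extend $G$ continuously to $\Gamma_1$, so that it is affine for $|\sigma-\sigma_1|\le1$ and constant on the two remaining pieces. Let $\zeta=w_0-Gy$, which vanishes on $\Sigma$. Then $r=w-Gu-\zeta u_0$ is transverse. We have
\[
Y(\sigma_1)\|G'\|_1\le2Y(\sigma_1)\|G'\|_{L^1(\Sigma)}\le e^{-c'/\sqrt\eps}\,\cN .
\]
Hence $\|YG'\|_{L^2(\Gamma_1)}=o(\cN)$, and the term $\int G'y'\bar\zeta$ in \eqref{form} is $o(\cN^2)$. The current term is also $o(\cN^2)$, because $|I|\le CY(\sigma_1)^2$ and $|\int\Im(\bar GG')|\le\|G'\|_1^2$. Thus
\[
q(w)\ge c\big(\|z\|_2^2+\|r\|_a^2+\eps\|\zeta\|_2^2\big)-o(\cN^2).
\]
Here $z=yG'$ on $\Sigma$, while $\|z-\zeta'\|_{L^2(\Gamma_1)}=o(\cN)$. So $q(w)\ge c\,\cN^2$. By Proposition~\ref{prop:crit}, every stable solution is the unique minimizer.
\end{proof}

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

(1) We minimize in homotopy classes, as is done for multiply connected samples in \cite{RS}. Let $(u,a)$ be a minimizer. By \eqref{TF}, $|y|\asymp Y\asymp\sqrt\eps$, and Lemma~\ref{lem:twist} gives $|I|\le C\eps^2$. Let $\mathcal A$ be the weakly compact set of configurations $(w,a+b)$ with
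\[
\|w\|_a\le\|u\|_a+1,\qquad E(w,a+b)\le E(u,a)+\eps^{7/4}.
\]

On $\mathcal A$, write $w=Gu+r$ with $G=w_0/y$. Then $\|G\|_2\le C\eps^{-1/2}$, so \eqref{form} gives $q(w)\ge c\,\cN^2-C\eps\cN$. By \eqref{sob} with $n=16$, the last term of \eqref{split} is bounded by
\[
C\eps^{-1/8}\|\curl b\|_2\le\kappa^2\|\curl b\|_2^2+C\eps^{7/4}.
\]
Hence $\cN+\||w|^2-|u|^2\|_2\le C\eps^{7/8}$. It follows that
\[
\|G'\|_2\le C\eps^{3/8},\qquad\big\||G|^2-1\big\|_2\le C\eps^{-1/8}.
\]
The product of these two bounds tends to zero. So $|G|\to1$ uniformly, and $\|w\|_a=\|u\|_a+o(1)$.

The degree of $G$ is therefore defined and weakly continuous on $\mathcal A$. For each fixed $n\in\mathbb Z$, the configuration $(e^{in\vartheta}u,a)$ has $\deg G=n$ and energy at most $E(u,a)+C_n\eps^2$. So $E$ attains its minimum on $\mathcal A\cap\{\deg G=n\}$ at a point where both inequalities defining $\mathcal A$ are strict. This point is a local minimizer, and different $n$ give different local minimizers.

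(2) Suppose that the minimizer is unique for all $H\in[H_-,H_+]$. By compactness and elliptic regularity, $\psi$ then depends continuously on $H$ in $C(\overline\Omega)$, up to a phase. By Theorem~\ref{thm:main}, its degree is $m$ at $H_-$ and $m+1$ at $H_+$.

If $\ell_0<k_{\min}$, Theorem~\ref{thm:TF} shows that $\psi$ never vanishes on $\partial\Omega$. Its degree is then constant, which is a contradiction.

If $\Omega$ is invariant under the rotation $\mathcal R$ by $2\pi/n$, with $n\ge2$, uniqueness gives $\psi\circ\mathcal R=\omega\psi$ with $\omega^n=1$. Since $\psi\not\equiv0$, the number $\omega$ is continuous in $H$, and hence constant. But it equals $e^{2\pi im/n}$ at $H_-$ and $e^{2\pi i(m+1)/n}$ at $H_+$. This is again a contradiction. \qed

\section{The estimate on $\|\psi\|_\infty$}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Let $\Delta=\mu-\eps^2\lambda_1(\kappa H)>0$ and $M=\max|y|^2$. We must show that $M\le C\Delta$. The eigenvalue asymptotics of \cite{FH2,FH3} give $\Delta=C_1\eps(k_{\max}-\ell)+O(\eps^{3/2})$. So \eqref{max} settles the case $\Delta\ge\eps^{3/2}$.

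Let $\Delta\le\eps^{3/2}$. Then $W\ge-C\eps^{3/2}$, and \eqref{ode} gives $(|y|^2)''\ge-C\eps^{3/2}M$. So $|y|^2\ge M/2$ on an interval of length $c\eps^{-3/4}$, and
\[
\|u\|_4^4\ge cM^2\eps^{-3/4}.
\]
Also $H_{C_3}-H=O(\kappa^{-1/2})$. In this range, \cite[Theorem~1.4]{FH3} bounds the integral of $e^{c\sqrt\kappa(k_{\max}-k)}|\psi|^2$ over $\{\dist(\cdot,\partial\Omega)\le\kappa^{-1/4}\}$ by $C\|\psi\|_2^2$. Since the maxima are non-degenerate, half of the mass lies above a set of $\sigma$-length $O(\eps^{-3/4})$. Hence
\[
\|u\|_2^2\le CM\eps^{-3/4}.
\]

Finally, write $a=a_0+b$ with $\curl a_0=1$. By \eqref{glob} and \eqref{sob}, $\|bu\|_2\le C\eps^{7/4}\|u\|_2^3$. Therefore
\[
\|u\|_4^4=\mu\|u\|_2^2-\|Du\|_2^2\le\Delta\|u\|_2^2+C\eps^{7/4}\|u\|_2^4 .
\]
The three estimates give $M\le C\Delta+C\eps M$, as required.
\end{proof}

\appendix
\section{The de Gennes operator}\label{app}

Let $\hh(\xi)=-\partial_t^2+(t+\xi)^2$ on $L^2(\mathbb R_+)$, with the Neumann condition at $0$. We use the following facts from \cite{FH2} and \cite[Chapter~3]{FH5}.

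The lowest eigenvalue of $\hh(\xi)$ tends to $1$ as $\xi\to-\infty$ and to $+\infty$ as $\xi\to+\infty$. It has a unique minimum $\Theta_0\in(\frac12,1)$, which is non-degenerate and is attained at $\xi_0=-\sqrt{\Theta_0}$. The positive normalized ground state $u_0$ of $\hh_0=\hh(\xi_0)$ is a Schwartz function. The reduced resolvent $R_0$, which equals $(\hh_0-\Theta_0)^{-1}$ on $u_0^\perp$ and $0$ on $u_0$, is continuous on the Schwartz space.

With $v=t+\xi_0$, put
\[
u_1=2R_0(vu_0),\qquad\hh_1=\partial_t+2tv^2-t^2v,\qquad C_1=\tfrac13u_0(0)^2,\qquad\beta=\int u_0^4 .
\]
Then
\begin{equation}\label{moments}
\int vu_0^2=0,\qquad\int u_0\,\hh_1u_0=-C_1,\qquad\delta_0:=1-2\int vu_0u_1=3C_1\sqrt{\Theta_0}>0 .
\end{equation}
The constants in \eqref{cur} are
\[
c_1=\int vu_1^2,\qquad c_2=\int\big(tv-\tfrac12t^2\big)u_0^2-\int u_1\,\hh_1u_0,\qquad c_3=-\int u_1u_0^3 ,
\]
and those in \eqref{Phi} are
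\[
\gamma_0=-\frac{c_2}{\delta_0},\qquad\gamma_1=\frac{c_1C_1}{2\pi\delta_0^2},\qquad\gamma_2=-\frac{c_3C_1}{2\pi\delta_0\beta}.
\]

\end{document}
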